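\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\vv}[1]{\boldsymbol{#1}}

\begin{document}
\title{Minimal canonical Naimark extensions for quantum roulettes
and for arbitrary generalized measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum roulette measures an observable drawn at random from an
isospectral set. We ask how large a probe, possibly mixed, a canonical
Naimark extension needs in order to reproduce both the statistics and the
post-measurement states. For qubit roulettes we give the complete answer.
The minimal dimension is two if all the measurement axes are collinear, and
four in every other case. The extension of the general three-Pauli roulette
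is obtained in closed form. We then prove that every measurement with
$n\le d^2$ outcomes on a $d$-level system has an exact extension with a probe
of dimension at most $\sqrt6\,d^{3/2}n^{3/4}$, and that some measurements need
$d^{3/2}n^{3/4}/5$. A pure probe may need dimension $nd^2$. This answers, up to
a constant factor, a question raised by Terhal {\em et al.} in 1999. For Pauli
roulettes on $q$ qubits at fixed accuracy, we show that $q+O(1)$ probe qubits
suffice and are needed in the worst case. Finally, we give the minimal
extension of a Stern-Gerlach apparatus with a fluctuating field.
\end{abstract}
\maketitle

\section{Introduction}
A {\em quantum roulette} is a detector which selects one of $K$ isospectral
observables $X_k$ with probability $z_k$, measures it, and reports the
eigenvalue but not the label $k$ \cite{hel,qr}. Its statistics is given by a
positive operator-valued measure (POVM). The state it leaves behind is a
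mixture of those left by the $K$ projective measurements.

A {\em canonical} Naimark extension replaces this random procedure by a fixed
one: a probe is prepared, it interacts unitarily with the system, and then the
probe alone is measured \cite{peres,ozawa}. Sparaciari and Paris \cite{SP}
asked which resources this takes. They found extensions with one pure probe
qubit for roulettes of two Pauli matrices and for a fluctuating Stern-Gerlach
apparatus, and left aside the roulette of three Pauli matrices. Their
extensions reproduce the POVM. However, they have one detection operator per
outcome, so they do not reproduce the mixed states left by the roulette. These
states matter whenever the signal is used again, and here we require the
extension to reproduce them as well.

For pure probes the smallest dimension is known. It is the total Kraus rank
$N$ of the measurement \cite{PT}, which reaches $nd^2$ for $n$ outcomes and a
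$d$-level system. A mixed probe may be smaller. Lloyd conjectured that
dimension $d$ is enough for any channel, i.e.\ for $n=1$ \cite{lloyd}. This
was disproved by Terhal {\em et al.} for $d=2$ \cite{terhal}, and by Zalka and
Rieffel for all $d$ \cite{ZR}. Both papers leave the required size open, and
Ref.~\cite{terhal} closes by asking for it in the case of arbitrary
generalized measurements. Small mixed probes are known for special families,
such as unital qubit channels \cite{terhal,MHP,bala} and dephasing
\cite{boes}. For general channels we know of no superlinear lower bound and no
subquadratic upper bound in $d$. Other schemes save ancillas by using external
randomness, postselection or several rounds of measurement \cite{TV,KK,sau}.
These resources are not available in a canonical extension, where the probe
has to supply the randomness too.

We obtain three results. First, we find the minimal probe of {\em every} qubit
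roulette. Unless the axes are collinear its dimension is exactly four, whereas
a pure probe needs dimension six for three Pauli matrices and up to eight in
general. Second, for $n\le d^2$ we show that the worst-case probe dimension
over all measurements is of order $d^{3/2}n^{3/4}$, and we also find its
dependence on $N$. In particular, the correct exponent in Lloyd's problem is
$3/2$. Third, we show that for Pauli roulettes on many qubits the worst-case
dimension is of order $d$ once a fixed error is tolerated.

The material is arranged as follows. Section~\ref{s:tools} fixes the notation
and collects the tools. Section~\ref{s:qr} gives the detection operators of a
roulette. Section~\ref{s:qubit} constructs the extension of qubit roulettes
and proves that it is minimal, and Section~\ref{s:high} deals with arbitrary
dimension. Section~\ref{s:sg} applies the results to the Stern-Gerlach
apparatus, and Section~\ref{s:out} concludes.

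\section{Notation and tools}
\label{s:tools}
\subsection{Instruments and their canonical extensions}
A measurement with $n$ outcomes on $H_A=\C^d$, $d\ge2$, is described by an
{\em instrument}
\begin{equation}\label{instr}
\I_x(\rho)=\sum_{a=1}^{N_x}M_{xa}\,\rho\,M_{xa}^\dagger,\qquad
\sum_{x,a}M_{xa}^\dagger M_{xa}=\Id .
\end{equation}
The outcome $x$ has probability $p_x=\Tr\,\I_x(\rho)$ and leaves the state
$\I_x(\rho)/p_x$. The detection operators $M_{xa}$ of a given outcome may be
chosen linearly independent. Then $N_x\le d^2$ is the Kraus rank of $\I_x$,
and any other set of detection operators for $\I_x$ has the same linear span
\cite{choi}. We call $N=\sum_xN_x$ the Kraus rank of the instrument.

By a canonical extension we mean a probe state $\rho_B$ on $H_B=\C^m$, a
unitary $U$ and a projective measurement $\{Q_x\}$ on the probe such that
\begin{equation}\label{ext}
\I_x(\rho)=\Tr_B\big[U(\rho\otimes\rho_B)U^\dagger(\Id\otimes Q_x)\big]
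\end{equation}
for all $x$ and $\rho$. We denote by $m_{\min}$ the least possible $m$, by
$m_x$ the rank of $Q_x$, and by $r$ the rank of
$\rho_B=\sum_j\lambda_j\ket j\bra j$.

Only the restriction $V$ of $U$ to $H_A\otimes\mathrm{supp}\,\rho_B$ enters
Eq.~(\ref{ext}). Conversely, an isometry $V:H_A\otimes\C^r\to H_A\otimes\C^m$
has $r\le m$ and can be completed to a unitary, so it is enough to give $V$.
If we write $V=\sum_jV_j\otimes\bra j$, the isometry condition reads
$V_j^\dagger V_k=\delta_{jk}\Id$. The operators $\sqrt{\lambda_j}\bra eV_j$,
with $\ket e$ in an orthonormal basis of the range of $Q_x$, are detection
operators for $\I_x$. Hence
\begin{equation}\label{count}
N_x\le m_x\,r,\qquad N\le m\,r .
\end{equation}
A pure probe thus needs $m\ge N$, and this is attained by
\begin{equation}\label{pure}
V=\sum_{x,a}M_{xa}\otimes\ket{x,a},\qquad Q_x=\sum_a\ket{x,a}\bra{x,a}.
\end{equation}

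\subsection{The Gram matrix of an extension}
On linear maps from $\mathrm{supp}\,\rho_B$ to any Hilbert space we use the
inner product $\langle B,B'\rangle=\Tr[\rho_BB^\dagger B']$, with norm
$\|\cdot\|_\rho$. Fix an outcome $x$ and a basis $\{E_\alpha\}$ of operators on
$H_A$, and expand $V=\sum_\alpha E_\alpha\otimes B_\alpha$. Suppose that
$\I_x(\rho)=\E[M\rho M^\dagger]$, where $M=\sum_\alpha c_\alpha E_\alpha$ is a
random operator and $\E$ is the average. The maps
$\rho\mapsto E_\beta\rho E_\alpha^\dagger$ are linearly independent, so
Eq.~(\ref{ext}) is equivalent to
\begin{equation}\label{gram}
\langle Q_xB_\alpha,Q_xB_\beta\rangle=\E[\bar c_\alpha c_\beta].
\end{equation}
In particular, the maps $Q_xB_\alpha$ obey exactly the same linear relations
as the random variables $c_\alpha$.

\subsection{The spin flip}
For a qubit operator $M$ we set $\widetilde M=\sigma_2\bar M\sigma_2$, where
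the bar is complex conjugation. This map is antilinear, preserves products and
adjoints, and reverses the sign of the three Pauli matrices. For Hermitian $H$
we have
\begin{equation}\label{flip}
H+\widetilde H=(\Tr H)\,\Id .
\end{equation}

\section{The quantum roulette wheel}
\label{s:qr}
Let $P_x^{(k)}$ be the eigenprojectors of $X_k$. The instrument and the POVM
of the roulette are
\begin{equation}\label{roul}
\I_x(\rho)=\sum_kz_k\,P_x^{(k)}\rho\,P_x^{(k)},\qquad
\Pi_x=\sum_kz_kP_x^{(k)} .
\end{equation}
For non-degenerate qubit observables the projectors are
$P_x(\vv s)=\frac12(\Id+x\,\vv s\cdot\vv\sigma)$, with $x=\pm1$. A qubit
roulette is therefore a random unit vector $\vv s$, and we allow any
distribution, discrete or continuous. Let $\vv\mu$ be its mean and $c\le3$ the
rank of its covariance matrix. We write this matrix as
$\sum_{i=1}^c\vv a_i\vv a_i^T$ and put $\vv a_i=0$ for $i>c$. Since
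$P_x(\vv s)=\Pi_x+\frac x2(\vv s-\vv\mu)\cdot\vv\sigma$, the average gives
\begin{equation}\label{kraus}
\I_x(\rho)=\Pi_x\rho\,\Pi_x+\sum_{i=1}^3A_i\rho A_i,\qquad
\Pi_x=\tfrac12(\Id+x\,\vv\mu\cdot\vv\sigma),\qquad
A_i=\tfrac12\,\vv a_i\cdot\vv\sigma .
\end{equation}
Thus $N_x=1+c$, and a pure probe needs dimension $2+2c$.

\section{The canonical Naimark extension of qubit roulettes}
\label{s:qubit}
We call a roulette {\em collinear} if $\vv s=\pm\vv s_0$ with probability one,
for some fixed $\vv s_0$. In this Section we prove that {\em for every qubit
roulette}
\begin{equation}\label{main1}
m_{\min}=\begin{cases}2&\text{if the roulette is collinear,}\\
4&\text{otherwise.}\end{cases}
\end{equation}
The first case is immediate. Two outcomes require $m\ge2$. If $\vv s_0$ has
probability $z$, we prepare a probe qubit in the state $\mathrm{diag}(z,1-z)$,
flip it when $\vv s_0\cdot\vv\sigma=-1$, and measure its $\sigma_3$.

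\subsection{The general solution}
\label{s:gen}
We show that {\em one pure qubit and one maximally mixed qubit form a probe
for every qubit roulette}. Let $(M_1,\dots,M_4)=(\Pi_+,A_1,A_2,A_3)$. By
Eq.~(\ref{kraus}), the $M_a$ are detection operators for $x=+1$ and the
$\widetilde M_a$ are detection operators for $x=-1$. For a $4\times4$ matrix
$G$ we define $\Lambda(G)=\sum_{ab}G_{ab}M_a^\dagger M_b$. This map preserves
Hermiticity, and $\Tr\Lambda(\Id)=\Tr\,\Pi_+=1$.

Let $\gamma_1,\dots,\gamma_5$ be anticommuting Hermitian unitaries on $\C^4$,
e.g.\ $\sigma_1\otimes\sigma_i$ ($i=1,2,3$), $\sigma_2\otimes\Id$ and
$\sigma_3\otimes\Id$. We choose orthonormal vectors
$\vv u,\vv v\in\mathbb R^5$ such that $G_1=\vv u\cdot\vv\gamma$ and
$G_2=\vv v\cdot\vv\gamma$ satisfy
\begin{equation}\label{lin}
\Lambda(G_2)\in\mathbb R\,\Id,\qquad\Tr\Lambda(G_1)=0,\qquad
\Tr\Lambda(iG_1G_2)=0 .
\end{equation}
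This is always possible. The first condition consists of three real
homogeneous linear equations for $\vv v$. The other two are real homogeneous
linear equations for $\vv u$ in the four-dimensional space $\vv v^\perp$.

The matrices $G_1,G_2$ are anticommuting Hermitian unitaries, so
$\frac12(\Id-iG_1G_2)$ is a projector of rank two. We write it as
$W_0^\dagger W_0$, with $W_0$ of size $2\times4$, and put $W_1=W_0G_1$. Then
\begin{equation*}
W_1^\dagger W_1=\tfrac12(\Id+iG_1G_2),\qquad
W_0^\dagger W_1=\tfrac12(G_1+iG_2).
\end{equation*}
With $L_{je}=\sum_a(W_j)_{ea}M_a$ for $j,e=0,1$, the extension is
\begin{equation}\label{Vgen}
V_j=\sqrt2\sum_e\big(L_{je}\otimes\ket{+,e}+\widetilde L_{je}\otimes\ket{-,e}\big),
\qquad\lambda_0=\lambda_1=\tfrac12,\qquad Q_x=\ket x\bra x\otimes\Id .
\end{equation}

Let us check it. We have $V_j^\dagger V_k=2(F_{jk}+\widetilde F_{jk})$, where
$F_{jk}=\Lambda(W_j^\dagger W_k)$. By Eq.~(\ref{lin}), $\Tr F_{jj}=\frac12$,
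and Eq.~(\ref{flip}) gives $V_j^\dagger V_j=\Id$. Moreover,
\begin{equation*}
V_0^\dagger V_1=\big[\Lambda(G_1)+\widetilde{\Lambda(G_1)}\big]
+i\big[\Lambda(G_2)-\widetilde{\Lambda(G_2)}\big]=0,
\end{equation*}
because $\Lambda(G_1)$ is traceless and $\Lambda(G_2)$ is a real multiple of
$\Id$. Hence $V$ is an isometry. Finally, the rows of $W_0$ and $W_1$ together
form a unitary matrix. The $L_{je}$ are thus detection operators for $\I_+$,
the $\widetilde L_{je}$ are detection operators for $\I_-$, and
Eq.~(\ref{ext}) holds.

\subsection{The Pauli roulette in closed form}
When $c\le2$, and so for any three observables, there is a simpler solution.
With the same $Q_x$ we take
\begin{equation}\label{closed}
V_0=\frac1{\sqrt{\lambda_0}}\sum_x\big(\Pi_x\otimes\ket{x,0}+A_1\otimes\ket{x,1}\big),
\qquad
V_1=\frac1{\sqrt{\lambda_1}}\sum_xx\,A_2\otimes\ket{x,1},
\end{equation}
where $\lambda_1=\frac12|\vv a_2|^2$ and $\lambda_0=1-\lambda_1$. If
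$\lambda_1=0$ we omit $V_1$. Since $|\vv\mu|^2+|\vv a_1|^2+|\vv a_2|^2=1$, we
have $\sum_x\Pi_x^2+2A_1^2=\lambda_0\Id$ and $2A_2^2=\lambda_1\Id$. Also,
$V_0^\dagger V_1\propto\sum_xx\,A_1A_2=0$. So $V$ is an isometry, and its
detection operators are those of Eq.~(\ref{kraus}) up to signs.

For the general Pauli roulette $\{\sigma_i,z_i\}_{i=1,2,3}$, the mean is
$\vv\mu=(z_1,z_2,z_3)$ and the covariance is $z_i\delta_{ij}-z_iz_j$. The
latter is reproduced by
\begin{equation}
\vv a_1=\sqrt{\frac{z_3}{z_1+z_2}}\,(z_1,\,z_2,\,-z_1-z_2),\qquad
\vv a_2=\sqrt{\frac{z_1z_2}{z_1+z_2}}\,(1,-1,0),
\end{equation}
which gives $\lambda_1=z_1z_2/(z_1+z_2)$.

\subsection{Minimality of the extension}
Suppose that a non-collinear roulette has an extension with $m\le3$. After
adding an unused level and exchanging the outcomes if necessary, we may take
$m_+=1$ and $m_-=2$. Equation~(\ref{count}) gives $1+c\le r\le3$. Hence either
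$c=1$, or else $c=2$, $r=3$ and $V$ is unitary.

We choose coordinates in which $s_3=\kappa$ is constant, with $0\le\kappa<1$.
For $c=2$ the vector $\vv s$ lies in a plane, and we take the third axis normal
to it. For $c=1$ it takes two values, which are not opposite. We then take the
third axis along their sum and the first along their difference, so that
$\kappa>0$ and $s_2=0$.

\paragraph{The case $\kappa>0$.}
Let $w=s_1-is_2$. In the basis
$\{\Id+x\kappa\sigma_3,\ket0\bra1,\ket1\bra0,\sigma_3\}$ the projector
$P_x(\vv s)$ has coefficients $\frac12(1,xw,x\bar w,0)$. By Eq.~(\ref{gram}),
the block form of $V$ with respect to the system is
\begin{equation}
V=\begin{pmatrix}D_+Z&B\\C&D_-Z\end{pmatrix},\qquad
D_\pm=\Id\pm\kappa\,(Q_+-Q_-),
\end{equation}
and $(Q_xZ,Q_xB,Q_xC)$ has the Gram matrix of $\frac12(1,xw,x\bar w)$. In
particular, for both outcomes,
\begin{equation}\label{dist}
\|Q_xZ\|_\rho=\tfrac12,\qquad
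\min_{t\in\C}\|Q_xB-t\,Q_xZ\|_\rho=\delta,
\end{equation}
where $\delta^2=\frac14\E|w-\E w|^2>0$.

We first show that $Z$ has rank one. If $c=1$, then $w$ is real and $B=C$.
Subtracting the diagonal blocks of $V^\dagger V=\Id$ gives
$Z^\dagger Q_+Z=Z^\dagger Q_-Z$. Hence $Z^\dagger Z=2Z^\dagger Q_+Z$ has rank
one.

If $c=2$, unitarity gives $Z^\dagger D_+^2Z=\Id-C^\dagger C$ and
\begin{equation}\label{rows}
D_+ZZ^\dagger D_++BB^\dagger=\Id,\qquad
D_-ZZ^\dagger D_-+CC^\dagger=\Id,\qquad
D_+ZC^\dagger+BZ^\dagger D_-=0 .
\end{equation}
All blocks are $3\times3$, so the two matrices $D_\pm ZZ^\dagger D_\pm$ have
the same spectrum. Since $\det D_->\det D_+>0$, the matrix $Z$ is singular.
Assume that it has rank two, and let $y$ be a unit vector with
$Z^\dagger y=0$. The adjugate of $ZZ^\dagger$ is a positive multiple of
$yy^\dagger$. The adjugates of $D_\pm ZZ^\dagger D_\pm$ have equal traces, so
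$|(\mathrm{adj}\,D_+)y|=|(\mathrm{adj}\,D_-)y|$. Now
\begin{equation*}
\mathrm{adj}\,D_\pm=(1\mp\kappa)^2Q_++(1-\kappa^2)Q_- ,
\end{equation*}
which forces $Q_+y=0$, and therefore $Z^\dagger D_\pm y=0$. Applying
Eqs.~(\ref{rows}), and the adjoint of the last one, to $y$ we get
\begin{equation*}
BB^\dagger y=CC^\dagger y=y,\qquad ZC^\dagger y=ZB^\dagger y=0 .
\end{equation*}
Thus each of $B^\dagger y$ and $C^\dagger y$ spans the kernel of $Z$, and both
$B$ and $C$ map this kernel onto the line of $y$. The three row vectors
$Q_+Z$, $Q_+B$, $Q_+C$ then vanish on a common nonzero vector of $\C^3$, and
are linearly dependent. This is impossible, since $1,w,\bar w$ are linearly
independent for $c=2$.

We may therefore write $Z=uv^\dagger$. By Eq.~(\ref{dist}) the vectors
$u_x=Q_xu$ have equal length, which we take to be one. The off-diagonal block
of $V^\dagger V=\Id$ is $Z^\dagger D_+B+C^\dagger D_-Z=0$. It shows that
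$u^\dagger D_+B$ vanishes on $v^\perp$, i.e.
\begin{equation*}
(1+\kappa)\,u_+^\dagger B+(1-\kappa)\,u_-^\dagger B\in\C\,v^\dagger .
\end{equation*}
Hence the distances $\delta_x=\min_t\|u_x^\dagger B-tv^\dagger\|_\rho$ satisfy
$(1+\kappa)\delta_+=(1-\kappa)\delta_-$. On the other hand,
$u_x^\dagger B-tv^\dagger=u_x^\dagger(Q_xB-tQ_xZ)$. This gives
$\delta_-\le\delta$, and $\delta_+=\delta$ because $m_+=1$. We arrive at
$(1+\kappa)\delta\le(1-\kappa)\delta$, a contradiction.

\paragraph{The case $\kappa=0$.}
Here $c=2$ and $V$ is unitary. By Eq.~(\ref{gram}),
\begin{equation*}
V=\Id\otimes B_0+i\sigma_1\otimes B_1+i\sigma_2\otimes B_2 ,
\end{equation*}
where $(Q_xB_0,Q_xB_1,Q_xB_2)$ has the Gram matrix of
$\frac12(1,-ixs_1,-ixs_2)$. So the $B_a$ are linearly independent, and for
{\em real} $t_a$ the norm $\|Q_x\sum_at_aB_a\|_\rho$ does not depend on $x$.

Unitaries of Schmidt rank three are known to be controlled unitaries, up to
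local ones \cite{CY}. We derive the form that we need directly. The Pauli
components of $V^\dagger V=VV^\dagger=\Id$ give
$B_a^\dagger B_b=B_b^\dagger B_a$, $B_aB_b^\dagger=B_bB_a^\dagger$ and
$\sum_aB_aB_a^\dagger=\Id$. The product
$B_aB_b^\dagger B_{a'}B_{b'}^\dagger$ is then symmetric in its four indices.
Hence the Hermitian matrices $B_aB_b^\dagger$ commute, and have a common
orthonormal eigenbasis $f_1,f_2,f_3$. The three subspaces
$\mathrm{span}\{B_a^\dagger f_j\}_a$ of $\C^3$ are nonzero and mutually
orthogonal, so they are lines. The inner products
$f_j^\dagger B_aB_b^\dagger f_j$ are real. It follows that
$B_a=\sum_jb_{aj}f_je_j^\dagger$, with unit vectors $e_j$ and a real matrix
$b$. This matrix is invertible, since the $B_a$ are independent.

Each $f_je_j^\dagger$ is thus a real combination of the $B_a$, and
$\|Q_xf_je_j^\dagger\|_\rho^2=|Q_xf_j|^2\,e_j^\dagger\rho_Be_j$ does not depend
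on $x$. As $\rho_B$ has full rank, $|Q_+f_j|^2=\frac12$ for all $j$. Summing
over $j$ gives $\Tr\,Q_+=\frac32$, a contradiction. This completes the proof
of Eq.~(\ref{main1}).

\section{The canonical Naimark extension in arbitrary dimension}
\label{s:high}
We now turn to general instruments with $n\le d^2$ outcomes, a range which
includes all channels and all roulettes. We prove that {\em every such
instrument of Kraus rank at most $N$ has}
\begin{equation}\label{upper}
m_{\min}\le\sqrt{6\,N d\sqrt n},
\end{equation}
{\em and that, whenever $2d\sqrt n\le N\le nd^2$, one of them has}
\begin{equation}\label{lower}
m_{\min}\ge\tfrac15\sqrt{N d\sqrt n}.
\end{equation}
Taking $N=nd^2$, the maximum over all instruments with $n$ outcomes obeys
\begin{equation}\label{main2}
\tfrac15\,d^{3/2}n^{3/4}\le\max m_{\min}\le\sqrt6\,d^{3/2}n^{3/4}.
\end{equation}

\subsection{Halving the number of detection operators}
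In Sec.~\ref{s:gen} a maximally mixed qubit halved the probe dimension. We
show that this can always be done, up to an additive term. Consider an
instrument with $N=\sum_xN_x$ detection operators $M_{xa}:\C^D\to H_A$, not
necessarily independent, and with $n\le D^2$. We claim that {\em there is an
instrument $\I'$ with input space $\C^D\otimes\C^2$ and $N'$ detection
operators such that}
\begin{equation}\label{half}
\I_x(\rho)=\I'_x\big(\rho\otimes\tfrac12\Id\big),\qquad
N'\le\tfrac12N+2D\sqrt n .
\end{equation}
The proof uses twice the standard count of dimensions at an extreme point of a
convex set of matrices \cite{choi,BP}. For a block-diagonal matrix
$G=\bigoplus_xG_x$, with blocks of size $N_x$, we put
$\Lambda(G)=\sum_{x,a,b}(G_x)_{ab}M_{xa}^\dagger M_{xb}$. Note that
$\Lambda(\Id)=\Id$.

First, consider the block-diagonal matrices $X$ such that
\begin{equation*}
0\le X\le\Id,\qquad\Lambda(X)=\tfrac12\Id,\qquad
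\Tr X_x=\tfrac12N_x\quad\text{for all }x .
\end{equation*}
They form a compact convex set, which contains $\frac12\Id$. Let $X$ be an
extreme point, and let $f_x$ be the number of eigenvalues of $X_x$ in the open
interval $(0,1)$. The block-diagonal Hermitian matrices supported on the
corresponding eigenvectors form a real space of dimension $\sum_xf_x^2$. Small
perturbations in this space preserve $0\le X\le\Id$, and the equalities impose
at most $D^2+n$ real linear conditions on them. Extremality thus gives
\begin{equation}\label{ex1}
\sum_xf_x^2\le D^2+n\le2D^2 .
\end{equation}
Let $p_x$ and $q_x$ be the ranks of $X_x$ and $\Id-X_x$. Then $p_x-q_x$ is the
multiplicity of the eigenvalue $1$ minus that of the eigenvalue $0$. Using
$\Tr(2X_x-\Id)=0$, we have
\begin{equation}\label{pq}
p_x+q_x=N_x+f_x,\qquad|p_x-q_x|\le f_x .
\end{equation}
We factor $X_x=E_x^\dagger E_x$ and $\Id-X_x=F_x^\dagger F_x$, where $E_x$ has
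$p_x$ rows and $F_x$ has $q_x$ rows.

Second, consider the families of $p_x\times q_x$ matrices $C_x$ such that
\begin{equation*}
\|C_x\|\le1,\qquad\Lambda\Big(\bigoplus_xE_x^\dagger C_xF_x\Big)=0,
\end{equation*}
where $\|\cdot\|$ is the operator norm. They form a compact convex set, which
contains zero. Take an extreme point, and let $u_x$ be the number of singular
values of $C_x$ equal to one. In singular bases, $C_x$ is the direct sum of an
identity and of a block of size $(p_x-u_x)\times(q_x-u_x)$ and norm less than
one. These blocks admit small perturbations in all directions, on which the
equality imposes at most $D^2$ complex linear conditions. Hence
\begin{equation}\label{ex2}
\sum_x(p_x-u_x)(q_x-u_x)\le D^2 .
\end{equation}

The matrix
$\big(\begin{smallmatrix}\Id&C_x\\C_x^\dagger&\Id\end{smallmatrix}\big)$ is
positive semidefinite of rank $N'_x=p_x+q_x-u_x$. We can therefore find
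matrices $W_{x0},W_{x1}$ of size $N_x'\times N_x$ with
\begin{equation*}
W_{x0}^\dagger W_{x0}=2X_x,\qquad W_{x1}^\dagger W_{x1}=2(\Id-X_x),\qquad
W_{x0}^\dagger W_{x1}=2E_x^\dagger C_xF_x .
\end{equation*}
The new detection operators are
\begin{equation}
M'_{xe}=\sum_{j=0,1}\sum_a(W_{xj})_{ea}\,M_{xa}\otimes\bra j,\qquad
e=1,\dots,N'_x .
\end{equation}
They define an instrument, because
$\sum_{x,e}M_{xe}'^{\,\dagger}M'_{xe}
=\sum_{jk}\Lambda(\bigoplus_xW_{xj}^\dagger W_{xk})\otimes\ket j\bra k=\Id$.
The first relation in Eq.~(\ref{half}) follows from
$\frac12\sum_jW_{xj}^\dagger W_{xj}=\Id$.

It remains to count the operators. Put $h_x=p_x+q_x-2u_x$. By Eq.~(\ref{pq}),
\begin{equation*}
N'_x=\tfrac12(N_x+f_x+h_x),\qquad h_x^2\le4(p_x-u_x)(q_x-u_x)+f_x^2 .
\end{equation*}
Equations~(\ref{ex1}) and (\ref{ex2}) give $\sum_xh_x^2\le6D^2$. The
Cauchy-Schwarz inequality then yields
$N'\le\frac12N+\frac12(\sqrt2+\sqrt6)D\sqrt n$, which proves Eq.~(\ref{half}).

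\subsection{The upper bound}
Let $\ell=d\sqrt n$. We apply Eq.~(\ref{half}) $t$ times, with
$D=d,2d,4d,\dots$ The numbers of detection operators obey
$N^{(t+1)}\le\frac12N^{(t)}+2^{t+1}\ell$, so by induction
\begin{equation}\label{trade}
N^{(t)}\le\frac Nr+\frac43\,\ell\,r,\qquad r=2^t .
\end{equation}
Equation~(\ref{pure}), applied to the last instrument, is an isometry from
$H_A\otimes\C^r$ to $H_A\otimes\C^{N^{(t)}}$. With $\rho_B$ maximally mixed on
$\C^r$, it is a canonical extension of $\I$ with $m=N^{(t)}$.

If $N\le6\ell$, a pure probe already satisfies Eq.~(\ref{upper}). Otherwise
$r_*=\sqrt{3N/(4\ell)}$ exceeds one, and we choose $r$ within a factor
$\sqrt2$ of $r_*$. Then
\begin{equation*}
m\le\sqrt{\frac{4N\ell}3}\,\Big(\frac{r_*}r+\frac r{r_*}\Big)
\le\sqrt{\frac{4N\ell}3}\,\frac3{\sqrt2}=\sqrt{6N\ell},
\end{equation*}
which is Eq.~(\ref{upper}).

\subsection{The lower bound}
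Zalka and Rieffel observed that sending many inputs to the same pure state
limits the rank of the probe \cite{ZR}. We strengthen this effect by means of
a POVM with linearly independent elements, and use it on about half of the
inputs. The remaining inputs provide a large Kraus rank.

Let $h=\lceil d/2\rceil$, $k=\min\{\lfloor\sqrt n\rfloor,h\}$ and
$p=\lfloor h/k\rfloor$. We split $H_A=H_1\oplus H_2$, with
$H_1=\C^k\otimes\C^p$ and $\dim H_2=g=d-kp$. Since
$\frac12\sqrt n\le k\le\sqrt n$ and $\frac14d\le kp\le h$, we have
\begin{equation*}
\ell/8\le R\le\ell,\qquad g\ge d/3,\qquad\text{where }R=k^2p .
\end{equation*}
Let $\{\ket{v_x}\bra{v_x}\}_{x\le k^2}$ be a POVM on $\C^k$ with linearly
independent elements. To obtain one, take $k^2$ independent rank-one
projectors and multiply them on both sides by the inverse square root of their
sum.

The instrument has two kinds of detection operators. The $R$ operators of the
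first kind vanish on $H_2$. They are $\ket0\bra{v_x,a}$, with outcome
$x\le k^2$ and $a\le p$, where $\ket0$ is a fixed unit vector. Those of the
second kind vanish on $H_1$. We choose $N_2=\min\{N-R,\,ndg\}$ distinct
triples $(x,i,y)$, where $x\le n$, and $i$ and $y$ label orthonormal bases of
$H_A$ and $H_2$. As $N-R\ge\ell\ge\max\{n,g\}$, we can arrange that every $x$
and every $y$ occurs. To each triple we assign the operator
$\ket i\bra y/\sqrt{\nu_y}$ with outcome $x$, where $\nu_y$ is the number of
triples containing $y$. These operators satisfy Eq.~(\ref{instr}), and those
of each outcome are independent. The Kraus rank is thus $R+N_2$, which lies
between $N/3$ and $N$ because $ndg\ge N/3$.

Consider any canonical extension of this instrument. For each outcome, its
detection operators lie in the span of those above. For $\ket\psi\in H_1$ we
therefore have
\begin{equation*}
V_j\ket\psi=\ket0\otimes\sum_{x,a}\langle v_x,a|\psi\rangle\,\ket{w_{xaj}},
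\end{equation*}
for some vectors $\ket{w_{xaj}}$ in the range of $Q_x$. On $H_1$ the isometry
condition becomes
\begin{equation*}
\sum_{x,a,b}\langle w_{xaj}|w_{xbj'}\rangle\,
\ket{v_x}\bra{v_x}\otimes\ket a\bra b
=\delta_{jj'}\sum_{x,a}\ket{v_x}\bra{v_x}\otimes\ket a\bra a .
\end{equation*}
Linear independence gives
$\langle w_{xaj}|w_{xbj'}\rangle=\delta_{ab}\delta_{jj'}$. Vectors with
different $x$ are orthogonal as well, so $m\ge Rr$. Equation~(\ref{count})
gives $mr\ge N/3$. Multiplying the two inequalities we find
$m^2\ge N\ell/24$, which implies Eq.~(\ref{lower}).

\subsection{Exact extensions of roulettes}
\label{s:exact}
A roulette of $K$ observables with $n$ eigenvalues has $N\le Kn$, so
Eq.~(\ref{upper}) gives
\begin{equation}\label{rexact}
m_{\min}\le\sqrt{6Kd}\;n^{3/4}.
\end{equation}
Consider a Pauli roulette on $q$ qubits, where $d=2^q$, $n=2$ and the $X_k$
are distinct tensor products of Pauli matrices and identities, other than
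$\Id$. Then $m_{\min}\le4.2\sqrt{Kd}$, and $\lceil3q/2\rceil+3$ probe qubits
are enough for any weights. A pure probe needs dimension $2K$, i.e.\ $2q+1$
qubits when all the $4^q-1$ observables are used.

For non-degenerate observables, Eq.~(\ref{rexact}) reads
$m_{\min}\le\sqrt{6K}\,d^{5/4}$. For $K\le d^2/4$ this is optimal within a
factor $O(d^{1/4})$. To see this, let the observables share $\lfloor d/2\rfloor$
eigenvectors, with the same eigenvalues, and choose their eigenbases at random
(Haar) on the complement. Each shared eigenvector gives its outcome with
certainty and is left unchanged, so $m_x\ge r$ for these outcomes. For each of
the other outcomes the $K$ projectors are almost surely independent, since
their Gram determinant is a real-analytic function of the bases which is not
identically zero. For these outcomes $m_x\ge K/r$. Altogether,
\begin{equation}
m\ge\lfloor d/2\rfloor\,r+\lceil d/2\rceil\,K/r\ge\sqrt{(d^2-1)K}.
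\end{equation}

\subsection{Roulettes at finite accuracy}
We say that an extension has accuracy $\epsilon\in(0,1)$ if it reproduces the
channel $\rho\mapsto\sum_x\I_x(\rho)\otimes\ket x\bra x$ within $\epsilon$ in
diamond norm. We show that {\em every roulette has an extension of accuracy
$\epsilon$ with}
\begin{equation}\label{approx}
m=O\Big(n\,\epsilon^{-2}\big[\sqrt K+\epsilon^{-2}\log(d/\epsilon)\big]\Big),
\end{equation}
{\em whereas a Pauli roulette with equal weights requires}
\begin{equation}\label{approxlow}
m^2\ge mr\ge2K(1-\epsilon).
\end{equation}
At fixed accuracy, the worst case among Pauli roulettes on $q$ qubits is
therefore $q+O(1)$ probe qubits, against $2q+O(1)$ for a pure probe.

The construction is random, in the spirit of Refs.~\cite{HLSW,KK}. It rests on
the following estimate by Haagerup and Thorbj{\o}rnsen \cite{HT}. Let $b_i$ be
finitely many operators from $\C^D$ to a Hilbert space, with
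$\sum_ib_i^\dagger b_i=T\Id$, $T\ge1$, and $\sum_ib_ib_i^\dagger\le\Id$. Let
$Y_i$ be independent $r\times r$ matrices whose entries are independent
centered complex Gaussians of variance $1/r$, and put
$S=\sum_ib_i\otimes Y_i$. Then, for $0\le\tau\le r/(2T)$,
\begin{equation*}
\E\,e^{\pm\tau S^\dagger S}\le
\exp\big[\pm(\sqrt T\pm1)^2\tau+(T+1)^2\tau^2/r\big]\,\Id .
\end{equation*}
We take the trace, set $\tau=r/(8T^{3/2})$ and use Markov's inequality. An
eigenvalue of $S^\dagger S$ above $(\sqrt T+1)^2+\sqrt T$ then occurs with
probability at most $Dr\,e^{-r/(16T)}$, and so does one below
$(\sqrt T-1)^2-\sqrt T$. With $\eta=4/\sqrt T$ we obtain
\begin{equation}\label{tail}
\mathrm{Prob}\big(\|S^\dagger S/T-\Id\|>\eta\big)\le2Dr\,e^{-r/(16T)} .
\end{equation}

Let $T=\lceil256/\epsilon^2\rceil$, so that $\eta\le\epsilon/4$. Choose
$r=O(\sqrt K+T\log(dT))$ such that $r^2\ge K$ and $4dr^2<e^{r/(16T)}$. We
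define
\begin{equation*}
b_{kt}=\sqrt{z_k}\sum_xP_x^{(k)}\otimes\ket{x,t},\qquad
V'=\frac1{\sqrt T}\sum_{k=1}^K\sum_{t=1}^Tb_{kt}\otimes Y_{kt},\qquad
\Gamma_{lk}=\frac1{rT}\sum_t\Tr[Y_{lt}^\dagger Y_{kt}] .
\end{equation*}
The $b_{kt}$ satisfy the hypotheses above with $D=d$, so Eq.~(\ref{tail})
applies to $V'^\dagger V'$. It also applies to $\Gamma$. Indeed, regard the
$Y_{kt}/\sqrt r$, for fixed $t$, as $K$ columns of an $r^2\times r^2$ Gaussian
matrix $Z_t$. Then $\Gamma$ is a principal submatrix of $S^\dagger S/T$ for
$S=\sum_t\ket t\otimes Z_t$, which is the case $D=1$ with $r^2$ in place of
$r$. The two failure probabilities add up to less than one. We can thus fix
the $Y_{kt}$ so that $\|V'^\dagger V'-\Id\|\le\eta$ and
$\|\Gamma-\Id\|\le\eta$.

We take $\rho_B$ maximally mixed on $\C^r$ and measure the label $x$, with
$m=nTr$. The operator $V'$ produces the maps
$\rho\mapsto\sum_{kl}\Gamma_{lk}\sqrt{z_kz_l}\,P_x^{(k)}\rho P_x^{(l)}$. Their
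difference from Eq.~(\ref{roul}) is obtained by applying the isometry
$\sum_{x,k}\sqrt{z_k}P_x^{(k)}\otimes\ket{x,k}$, multiplying by $\Gamma-\Id$
on the register $k$, tracing this register out and measuring $x$. Its diamond
norm is therefore at most $\eta$. Finally, the isometry
$V=V'(V'^\dagger V')^{-1/2}$ satisfies $\|V-V'\|\le\eta$. Replacing $V'$ by
$V$ adds an error of at most $\eta(2+\eta)$. The total error is at most
$4\eta\le\epsilon$, which proves Eq.~(\ref{approx}).

To prove Eq.~(\ref{approxlow}), apply the Pauli roulette to one half of a
maximally entangled state $\ket\Phi$. For each $x$, the vectors
$(P_x^{(k)}\otimes\Id)\ket\Phi/\sqrt K$ have Gram matrix
$(1+\delta_{kl})/(4K)$. The output state, including the outcome, thus has $2K$
eigenvalues not smaller than $1/(4K)$. By Eq.~(\ref{count}), the output of the
extension has rank at most $mr$. The ideal output has weight at least
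$(2K-mr)/(4K)$ outside its support, and this weight cannot exceed
$\epsilon/2$.

\section{The Stern-Gerlach apparatus with a fluctuating field}
\label{s:sg}
Following Ref.~\cite{SP}, we model a Stern-Gerlach apparatus with an unstable
field direction as the roulette $\vv s=(0,\sin\alpha,\cos\alpha)$. We let the
tilt $\alpha$ have any even probability density, which includes the truncated
Gaussian used there, and put $g_j=\E\cos j\alpha$. By symmetry the covariance
is diagonal, and
\begin{equation}
\vv\mu=g_1\vv e_3,\qquad\vv a_1=\sqrt{\frac{1-g_2}2}\;\vv e_2,\qquad
\vv a_2=\sqrt{\frac{1+g_2}2-g_1^2}\;\vv e_3 .
\end{equation}
Here $c=2$, so a pure probe needs six levels. Equation~(\ref{closed}) gives an
extension with four levels, and by Eq.~(\ref{main1}) no smaller one exists.
The mixed qubit of the probe has population $\lambda_1=(1+g_2-2g_1^2)/4$. For
a Gaussian tilt of variance $\Delta^2$ this is
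$\lambda_1=\frac14(1-e^{-\Delta^2})^2$.

By Eq.~(\ref{kraus}), a particle entering with spin up leaves in a mixed state
for either outcome, and its spin is reversed with total probability
$(1-g_2)/4$. The four-level probe reproduces these states, whereas a pure
probe qubit always leaves such a particle in a pure conditional state. If the
field fluctuates in both transverse directions, so that $c=3$, a pure probe
needs eight levels, and Eq.~(\ref{Vgen}) still needs only four.

\section{Conclusions}
\label{s:out}
We have studied canonical Naimark extensions which reproduce both the
statistics and the post-measurement states. Every qubit roulette is realized
by one pure and one maximally mixed probe qubit, and no smaller probe works
unless the axes are collinear. For measurements with $n\le d^2$ outcomes, the
worst-case probe dimension is of order $d^{3/2}n^{3/4}$. For channels on $q$
qubits this means $3q/2+O(1)$ probe qubits, halfway between the $q$
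conjectured by Lloyd and the $2q$ required by a pure probe.

We have not settled two cases. For $n>d^2$ we have no matching bounds. For
Pauli roulettes on many qubits our bounds match at fixed accuracy, but for
exact extensions they only place the worst-case dimension between order $d$
and order $d^{3/2}$.

\begin{thebibliography}{99}
\bibitem{hel} C. W. Helstrom, {\em Quantum Detection and Estimation Theory}
(Academic Press, New York, 1976).
\bibitem{qr} G. M. D'Ariano and M. G. A. Paris, arXiv:quant-ph/9705025.
\bibitem{peres} A. Peres, Found. Phys. {\bf 20}, 1441 (1990).
\bibitem{ozawa} M. Ozawa, J. Math. Phys. {\bf 25}, 79 (1984).
\bibitem{SP} C. Sparaciari and M. G. A. Paris, arXiv:1211.0048.
\bibitem{PT} J.-P. Pellonp\"a\"a and M. Tukiainen, arXiv:1509.08886.
\bibitem{lloyd} S. Lloyd, Science {\bf 273}, 1073 (1996).
\bibitem{terhal} B. M. Terhal, I. L. Chuang, D. P. DiVincenzo, M. Grassl, and
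J. A. Smolin, Phys. Rev. A {\bf 60}, 881 (1999).
\bibitem{ZR} C. Zalka and E. Rieffel, arXiv:quant-ph/0111084.
\bibitem{MHP} A. M\"uller-Hermes and C. Perry, Lett. Math. Phys. {\bf 109}, 1
(2019).
\bibitem{bala} I. Bala, P. Parashar, and S. Rana, arXiv:2611.03894.
\bibitem{boes} P. Boes, H. Wilming, R. Gallego, and J. Eisert, Phys. Rev. X
{\bf 8}, 041016 (2018).
\bibitem{TV} F. Ticozzi and L. Viola, arXiv:1704.01486.
\bibitem{KK} M. Kotowski and M. Kotowski, arXiv:2606.08784.
\bibitem{sau} S. Sau and M. Sedl\'ak, arXiv:2512.14588.
\bibitem{choi} M.-D. Choi, Linear Algebra Appl. {\bf 10}, 285 (1975).
\bibitem{CY} L. Chen and L. Yu, Ann. Phys. (N.Y.) {\bf 351}, 682 (2014).
\bibitem{BP} A. I. Barvinok, Discrete Comput. Geom. {\bf 13}, 189 (1995);
G. Pataki, Math. Oper. Res. {\bf 23}, 339 (1998).
\bibitem{HLSW} P. Hayden, D. Leung, P. W. Shor, and A. Winter, Commun. Math.
Phys. {\bf 250}, 371 (2004); C. Lancien and A. Winter, arXiv:1711.00697.
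\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, Doc. Math. {\bf 4}, 341
(1999).
\end{thebibliography}
\end{document}
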